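\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness and symmetry breaking]{The threshold between uniqueness and symmetry breaking for a nonlocal variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $-n<p<2$ and $q>\max(p,0)$ we minimize the interaction energy with kernel $|x|^q/q-|x|^p/p$ among densities on $\R^n$ of mass $m$ bounded by $M$, and among probability measures. We find the threshold for radial symmetry in high dimensions. If $p+q<6$, then for every ratio $m/M$ the minimizer is unique up to translation and is uniform on a spherical shell. If $p+q>6$, no minimizer is radial when $m/M$ is below a critical size, which we determine. For measures we also prove uniqueness when $q<2$ and $2-n<p\le 4-n$, and for all $2-n<p<q<2$ when $n\le3$. Finally we show that symmetry breaks for large $q$ whenever $p>3-n$, and for some negative $p$ in $\R^3$.
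\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

The energy
$$E(u)=\iint K(x-y)\,du(x)\,du(y),\qquad K(x)=\frac{|x|^q}{q}-\frac{|x|^p}{p},$$
describes a population whose members repel each other at short range and attract each other at long range. It is a standard model of swarming and self-assembly (\cite{CFT}, \cite{Frank}). We assume throughout that $n\ge2$, $-n<p<2$ and $q>\max(p,0)$, and we read $|x|^0/0$ as $\log|x|$.

For densities of mass $m$ bounded by $M$ only the ratio $m/M$ matters. We take $m=1$, define $R$ by $|B_R|=m/M$, and minimize $E$ on
\begin{equation}
{\mathcal A}_R=\{u:\ u \text{ is a probability measure on }\R^n,\quad u\le dx/|B_R|\}.
\end{equation}
For $R=0$ this is the set of all probability measures. Minimizers exist, both in ${\mathcal A}_R$ and among its radial elements, because $K$ is lower semicontinuous, bounded below and tends to infinity. By a \emph{shell} we mean the uniform probability measure on a set $\{r_1\le|x|\le r_2\}$ of volume $|B_R|$. This set is a ball if $r_1=0$ and a sphere if $R=0$.

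Lopes \cite{Lopes} proved that for $p<0$, $R>0$ and $2\le q\le4$ the minimizer is unique up to translation, and hence radial. The reason is that $E$ is convex once the center of mass is fixed. The argument extends to measures and to $p<2$ \cite{CS}. In the same range of $q$, Frank and Matzke \cite{FM} determined when the minimizing measure is a sphere, and suggested that a similar result may hold for other $q$.

Outside this range $E$ is not convex. Shu \cite{Shu} obtained uniqueness of the minimizing measure for $q$ slightly below $2$ or slightly above $4$. For $1-n<p<0$ and large $R$ the minimizers are balls \cite{FL}. In the other direction, for fixed $p<0$ and large $n$ the ball does not solve the limit problem $q=\infty$ \cite{BCH}. Whether symmetry breaking occurs is among the problems raised in \cite{Frank}.

We are concerned with repulsion weaker than Newtonian, $p>2-n$, for which there is no maximum principle. Our main theorem gives the phase diagram in high dimensions.

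\begin{theorem}\label{main}
Given $p$, $q$ and $\delta>0$, there is $n_0$ such that the following holds for $n\ge n_0$ and $R\ge0$.
\begin{itemize}
\item[(a)] If $p+q<6$, or if $2R^2\ge1+\delta$, the minimizer is unique up to translation and it is a shell.
\item[(b)] If $p+q>6$ and $2R^2\le1-\delta$, no minimizer is radially symmetric about any point.
\end{itemize}
\end{theorem}

For $p=-1$, for instance, the interval $2\le q\le4$ of \cite{Lopes} becomes $0<q<7$, and $7$ cannot be improved. The line $p+q=6$ comes from spherical harmonics of degree three, whose role in the linear instability of rings was observed in \cite{KSUB}. The main work is to show that below this line no competitor, near or far, beats the shell.

The second theorem needs no largeness of the dimension.

\begin{theorem}\label{low}
Let $R=0$ and $2-n<p<q<2$. If $p\le4-n$, or if $n\le3$, the minimizer is unique up to translation and radially symmetric.
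\end{theorem}

Together with \cite{Lopes} and \cite{CS}, this gives uniqueness of the minimizing measure in $\R^2$ and $\R^3$ for all $p>2-n$ and $q\le4$. Some upper bound on $q$ is needed in every dimension.

\begin{theorem}\label{break}
Suppose that $p>3-n$, or that $n=3$ and $p\le0$ is sufficiently close to $0$. There are $q_0$ and $R_0>0$ such that no minimizer is radially symmetric if $q\ge q_0$ and $0\le R\le R_0$.
\end{theorem}

We do not treat the line $p+q=6$ for small $R$, and we do not compute $n_0$. Whether $p+q<6$ implies uniqueness in every dimension remains open.

Theorem \ref{main} is proved in section 2 and Theorem \ref{low} in section 3. The examples that give Theorem \ref{break} are in section 4. We write $\sigma$ for the uniform probability measure on the unit sphere, $\omega=x/|x|$, and $(z)_k=z(z+1)\cdots(z+k-1)$. A measure is \emph{centered} if its center of mass is the origin.

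\section{Proof of the main result}

Put $a=q/2$, $b=p/2$ and
$$f_\lambda(t)=\frac{t^a-1}{2a}-\lambda\,\frac{t^b-1}{2b}.$$
We dilate space by $\sqrt2/\ell$, where $\ell=\max(1,\sqrt2R)$, and keep the letter $R$ for the new radius. Up to a positive factor and an additive constant, the energy becomes
$$E(u)=\iint f(t)\,du\,du,\qquad t=\tfrac12|x-y|^2,\quad f=f_\lambda,\quad \lambda=\ell^{p-q}.$$
Now $0<\lambda\le1$, $R\le1$, and $R=1$ whenever $\lambda<1$.

It suffices to prove the theorem along a sequence $n\to\infty$ on which $\lambda$ converges to some $\lambda_\infty$. We leave $\lambda_\infty=0$ to the end and distinguish
$$\text{case I: }\lambda_\infty=1,\qquad\qquad\text{case II: }0<\lambda_\infty<1.$$
All statements are for large $n$, and $c,C,L$ are positive constants independent of $n$. We shall use the following consequence of superharmonicity:
\begin{equation}\label{newton}
\int|x-r\omega|^{-j}\,d\sigma(\omega)\le r^{-j}\qquad(0<j\le n-2).
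\end{equation}

\begin{lemma}\label{conc}
Let $u$ minimize $E$ in ${\mathcal A}_R$, or among the radial elements of ${\mathcal A}_R$. After centering, $u$ is supported in $B_{L-1}$, and
\begin{equation}\label{thin}
\int(|x|^2-1)^2\,du\to0,\qquad \sup_{|e|=1}\int|x\cdot e|\,du\to0.
\end{equation}
In case I, $|x|\to1$ uniformly on the support of $u$.
\end{lemma}

\begin{proof}
The uniform measure on $B_1$ is admissible. For it, $t\to1$ in probability, and each negative moment of $t$ stays bounded by \eqref{newton}. Hence $E(u)\le o(1)$.

We have $f=\lambda f_1+(1-\lambda)(t^a-1)/(2a)$, where $f_1\ge0$ vanishes only at $t=1$. If $\lambda<1$ then $R=1$. In that case the Riesz rearrangement inequality and the bathtub principle \cite{LL} bound $\iint(1-t^a)_+\,du\,du$ by its value for the unit ball, which is $o(1)$. Therefore $\iint f_1\,du\,du\to0$. So $t\to1$ in $u\otimes u$-probability, and $\iint t^a\,du\,du\le C$.

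Let $\Lambda_u(x)=\int f(t)\,du(y)$. Let $\varphi$ be a probability measure bounded by a multiple of $u$, radial in the radial problem. For small $\eps>0$ the measure $(u-\eps\varphi)/(1-\eps)$, dilated by $(1-\eps)^{-1/n}$, is admissible. Differentiating its energy at $\eps=0$ gives
$$\int\Lambda_u\,d\varphi\le E(u)+\frac1n\iint tf'(t)\,du\,du\le E(u)+\frac Cn.$$
By lower semicontinuity, $\Lambda_u\le o(1)$ on the support of $u$. Some ball of radius $2$ carries half of the mass, and $f$ is bounded below and tends to infinity, uniformly in $\lambda$. Hence the support has bounded diameter.

It follows that $\iint(t-1)^2\,du\,du\to0$. We center $u$ and expand the square, as in the case $q=4$ of \cite{Lopes}. With $z=(|x|^2-1)/2$,
$$\iint(t-1)^2\,du\,du=2\int z^2\,du+2\Big(\int z\,du\Big)^2+\sum_{i,j}\Big(\int x_ix_j\,du\Big)^2.$$
This proves \eqref{thin}. In case I the bound on $\Lambda_u$ gives $\int f_1(t)\,du(y)\to0$ uniformly for $x$ in the support. Then $\int t\,du(y)=\frac12(|x|^2+\int|y|^2du)$ tends to $1$, and so does $|x|$.
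\end{proof}

From now on $v$ is a minimizer among the radial elements of ${\mathcal A}_R$. We regard $\Lambda=\Lambda_v$ as a function of $\alpha=|x|^2\in[0,L^2]$.

\begin{lemma}\label{shell}
The measure $v$ is a shell $\{\alpha_1\le\alpha\le\alpha_2\}$ with $\alpha_2\to1$. If $\eta=\Lambda(\alpha_2)$, then $\Lambda\le\eta$ on $[\alpha_1,\alpha_2]$, $\Lambda\ge\eta$ on the rest of $[0,L^2]$, and
\begin{equation}\label{gap}
|\Lambda(\alpha)-\eta|\ge c\,|\alpha-\alpha_1|\,|\alpha-\alpha_2|.
\end{equation}
The width $w=\alpha_2-\alpha_1$ tends to $0$ in case I, and $w\ge c$ in case II. If $f_{\lambda_\infty}(1/2)<0$, then $\alpha_1=0$.
\end{lemma}

\begin{proof}
Each negative moment of $|y|$ under $v$ is bounded. This follows from Lemma \ref{conc} in case I and from $v\le dx/|B_1|$ in case II. By \eqref{newton}, the integrand in
$$\Lambda(r^2)=\int f\Big(\frac{r^2+|y|^2}2-ry_1\Big)\,dv(y)$$
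and each of its $r$-derivatives are bounded in $L^2(v)$, uniformly for $|r|\le L$. By \eqref{thin}, $\Lambda(r^2)\to f_{\lambda_\infty}((r^2+1)/2)$ in $C^4[-L,L]$. Since these functions are even,
$$\Lambda(\alpha)\to\Lambda_\infty(\alpha)=f_{\lambda_\infty}\Big(\frac{\alpha+1}2\Big)\quad\text{in }C^2[0,L^2].$$
The only possible critical point of $\Lambda_\infty$ is $2\lambda_\infty^{1/(a-b)}-1$, and it is a nondegenerate minimum. So $\Lambda$ is strictly decreasing and then strictly increasing, the first part being possibly empty.

By the first variation, $v$ minimizes $\int\Lambda\,d\mu$ among radial $\mu\in{\mathcal A}_R$ of finite energy supported in $B_L$. Hence $v$ fills a sublevel set of $\Lambda$, or sits at the minimum point if $R=0$. Thus $v$ is a shell, $\Lambda-\eta$ has the stated signs, and $\Lambda(\alpha_1)=\eta$ unless $\alpha_1=0$. In high dimension a shell concentrates at its outer boundary, so \eqref{thin} gives $\alpha_2\to1$ and $\eta\to0$.

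In case I also $\alpha_1\to1$. We have $\Lambda''\ge c$ in a fixed neighborhood of $1$ and $\Lambda-\eta\ge c$ outside it, which gives \eqref{gap}. In case II, $\Lambda_\infty$ has a simple zero at $1$. If $\Lambda_\infty(0)<0$ it has no other zero, and $\alpha_1=0$. Otherwise it has exactly one more, which is simple, is smaller than $1$, and is the limit of $\alpha_1$. In both situations \eqref{gap} follows from the $C^1$ convergence.
\end{proof}

The next lemma removes the singularity of $f$. It is the place where the number $6$ enters.

\begin{lemma}\label{split}
We can write $f=g+e$, where $e(t)=\int_T^\infty \exp(-\tau t)\phi(\tau)\,d\tau$ with $\phi>0$ on $[T,\infty)$, $g$ is entire, and $\gamma_k=(-1)^kg^{(k)}$ satisfies $|\gamma_k|\le C^{k+1}$ on $[0,L^2]$. In case I, if $p+q<6$, we can also have $\gamma_k(\alpha_2)\ge c$ for all $k\ge2$.
\end{lemma}

\begin{proof}
For $k\ge1$,
\begin{equation}\label{der}
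2(-1)^kf^{(k)}(t)=\lambda(1-b)_{k-1}t^{b-k}-(1-a)_{k-1}t^{a-k}.
\end{equation}
Hence for $k>a$ we have $(-1)^kf^{(k)}(t)=\int_0^\infty\tau^k\exp(-\tau t)\phi(\tau)\,d\tau$, where
$$\phi(\tau)=\frac{\lambda\,\tau^{-b-1}}{2\Gamma(1-b)}-\frac{\tau^{-a-1}}{2\Gamma(1-a)}$$
and $1/\Gamma=0$ at the poles. Fix $T_0\ge1$ such that $\phi>0$ on $[T_0,\infty)$ for all $\lambda\ge\lambda_\infty/2$, and take $T\ge2T_0$ independent of $n$. Then $\gamma_k(t)=\int_0^T\tau^k\exp(-\tau t)\phi\,d\tau$ for $k>a$. This proves the first statement.

Suppose $a+b<3$. We claim that $(1-b)_{k-1}>(1-a)_{k-1}$ for all $k\ge2$. This is clear for $k=2$, and for $a\le1$. If $1<a\le2$ the right side is nonpositive. If $a>2$ we use
\begin{equation}\label{three}
(1-b)_2-(1-a)_2=(a-b)(3-a-b),
\end{equation}
together with $(1-a)_2>0$ and $|j-a|\le j-b$ for $j\ge3$. Thus $(-1)^kf_1^{(k)}(1)>0$ for $k\ge2$.

There is $k_0>a$, independent of $T$ and $n$, such that
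$$\gamma_k(t)\ge\int_0^{2T_0}\tau^k\exp(-\tau t)\phi\,d\tau\ge1\qquad(k\ge k_0,\ 0\le t\le L^2).$$
For the finitely many $2\le k<k_0$, the derivative $e^{(k)}$ tends to zero near $t=1$ as $T\to\infty$. Since $\lambda\to1$ and $\alpha_2\to1$, a large fixed $T$ gives the second statement.
\end{proof}

Now let $u$ be a centered minimizer in ${\mathcal A}_R$ and $h=u-v$. Define
$$D=\int(\Lambda-\eta)\,dh=\int|\Lambda-\eta|\,d|h|,\qquad m_k=\int x^{\otimes k}\,dh.$$
The two expressions for $D$ agree by Lemma \ref{shell}. We have $m_0=m_1=0$ and $\|m_k\|^2=\iint(x\cdot y)^k\,dh\,dh$. Put $\xi=|x|^2-\alpha_2$, $\xi'=|y|^2-\alpha_2$ and
$$J=\iint|\xi\xi'|\,\theta\,d|h|\,d|h|,\qquad
\theta=\begin{cases}|x\cdot y|+|\xi|+|\xi'|&\text{in case I},\\ 1&\text{in case II}.\end{cases}$$
The following estimates take the place of convexity.

\begin{lemma}\label{err}
We have $J\le o(1)D$. In case II also $\|m_k\|^2\le o(1)\,C^kD$, with $o(1)$ independent of $k\ge2$.
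\end{lemma}

\begin{proof}
Let $Z=\{|\alpha-\alpha_1|<w/2\}$ in case I and $Z=\{\alpha<\alpha_1+w/2\}$ in case II. Let $H\sigma$ be the angular marginal of $|h|$ restricted to $Z$. If $R=0$, then $Z$ is empty and $H=0$.

If $R>0$, write $dx/|B_R|=\varrho(\alpha)\,d\alpha\,d\sigma$. This measure dominates $|h|$. The function $\varrho$ is nondecreasing and has integral $1$ on $[\alpha_1,\alpha_2]$. So on $Z$ it is at most $\varrho_*=\varrho(\alpha_1+w/2)\le2/w$. A density on the line that is bounded by $\varrho_*$ and has mass $H$ has first absolute moment about $\alpha_1$ at least $H^2/(4\varrho_*)$. Since $|\xi|\ge w/2$ on $Z$, \eqref{gap} gives
\begin{equation}\label{ray}
w\int H^2\,d\sigma\le C\varrho_*D.
\end{equation}

\emph{Case I.} On $Z$ we have $|\xi|\le3w/2$, and $w^2\int H^2d\sigma\le CD$. Outside $Z$ we have $|\xi|\le3|\alpha-\alpha_1|$, so $\int_{Z^c}\xi^2\,d|h|\le CD$. Let $\mu$ be the angular marginal of $u+v$. Since $|h|\le u+v$ and $\sigma\le\mu$, the angular marginal of $|\xi||h|$ is $\varphi\mu$ with $\int\varphi^2d\mu\le CD$. By Lemma \ref{conc}, $\theta\le2|\omega\cdot\omega'|+o(1)$ on the supports. Schur's test and \eqref{thin} give
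$$J\le\sup_\omega\int\big(2|\omega\cdot\omega'|+o(1)\big)\,d\mu(\omega')\int\varphi^2d\mu\le o(1)D.$$

\emph{Case II.} Here $w\ge c$ and $\varrho_*=\frac n2(\alpha_2-w/2)^{n/2-1}\to0$. By \eqref{ray} and \eqref{gap},
\begin{equation}\label{two}
|h|(Z)^2\le o(1)D,\qquad\int_{Z^c}|\xi|\,d|h|\le CD.
\end{equation}
The last integral is also $o(1)$, by \eqref{thin}. Hence $J\le o(1)D$.

To estimate $m_k$, let $M=1/|B_1|$, and obtain $u'$ and $v'$ from $u$ and $v$ by raising the density to $M$ on $Z$. Then $v'=M1_{\{\xi\le0\}}$, and both masses are $1+o(1)$. Let $\beta=M1_{B_r}$ have the mass of $u'$. Then $\int\xi\,d(\beta-v')\ge0$, and $h$ differs from $u'-\beta$ by at most $2|h|(Z)$ in total variation.

Let $\Phi$ be the gradient of a convex function that transports $\beta$ to $u'$. Since $u'\le M$, the Monge--Amp\`ere equation \cite{McCann} gives $\det D\Phi\ge1$ almost everywhere in $B_r$. Hence $\operatorname{div}\Phi\ge n$ there in the sense of distributions. Testing with $r^2-|x|^2$ gives $\int x\cdot(\Phi-x)\,d\beta\ge0$. Therefore $\Psi=\Phi-x$ satisfies
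$$\int|\Psi|^2d\beta\le\int(|\Phi|^2-|x|^2)\,d\beta=\int\xi\,d(u'-\beta)\le\int_{Z^c}\xi\,dh\le CD.$$
Now
$$\int x^{\otimes k}\,d(u'-\beta)=\sum_{j=0}^{k-1}\int\Phi^{\otimes j}\otimes\Psi\otimes x^{\otimes(k-1-j)}\,d\beta.$$
For $k\ge2$ the squared norm of each term is at most
$$L^{2k}\iint|\Psi(x)||\Psi(y)|\big(|\Phi(x)\cdot\Phi(y)|+|x\cdot y|\big)\,d\beta\,d\beta.$$
The second limit in \eqref{thin} holds for $\beta$ and for $u'\le u+v'$. So Schur's test bounds this expression by $o(1)L^{2k}D$. With \eqref{two} the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(a).}
If $2R^2\ge1+\delta$ in the original variables, then $\lambda\le(1+\delta)^{b-a}<1$. So in case I we may assume $p+q<6$. We have
\begin{equation}\label{exp}
0\ge E(u)-E(v)=2D+\iint g(t)\,dh\,dh+\iint e(t)\,dh\,dh.
\end{equation}
The last term is positive unless $h=0$, because Gaussians are strictly positive definite. It is therefore enough to show that $\iint g\,dh\,dh\ge-o(1)D$.

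By Taylor's formula,
$$\iint g\,dh\,dh=\sum_{k\ge0}\frac{S_k}{k!},\qquad S_k=\iint\gamma_k\Big(\alpha_2+\frac{\xi+\xi'}2\Big)(x\cdot y)^k\,dh\,dh.$$
With $A_k(\xi)=\gamma_k(\alpha_2+\xi/2)-\gamma_k(\alpha_2)$, write
$$\gamma_k\Big(\alpha_2+\frac{\xi+\xi'}2\Big)=\gamma_k(\alpha_2)+A_k(\xi)+A_k(\xi')+B_k(\xi,\xi').$$
By Lemma \ref{split}, $|A_k(\xi)|\le C^{k+1}|\xi|$ and $|B_k|\le C^{k+1}|\xi\xi'|$.

Since $m_0=0$, we have $S_0=\iint B_0\,dh\,dh\ge-CJ$. This is immediate in case II. In case I it follows from $B_0=\xi\xi'\big(\gamma_2(\alpha_2)/4+O(|\xi|+|\xi'|)\big)$ and $\gamma_2(\alpha_2)>0$.

For $k\ge1$,
$$\Big\|\int A_k(\xi)\,x^{\otimes k}dh\Big\|^2=\iint A_k(\xi)A_k(\xi')(x\cdot y)^k\,dh\,dh\le C^kJ,$$
and therefore
$$S_k\ge\gamma_k(\alpha_2)\|m_k\|^2-C^kJ^{1/2}\|m_k\|-C^kJ.$$
In case I, $m_1=0$ and $\gamma_k(\alpha_2)\ge c$ for $k\ge2$, so $S_k\ge-C^kJ$ with a larger $C$. In case II we use the bound on $m_k$ from Lemma \ref{err}. In both cases $S_k\ge-o(1)C^kD$. Summing over $k$ and using \eqref{exp}, we get $u=v$.

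It remains to consider $\lambda_\infty=0$. Fix $\lambda_0\in(0,1)$ with $f_{\lambda_0}(1/2)<0$. By case II and Lemma \ref{shell}, unit balls are the only minimizers for $f_{\lambda_0}$ in ${\mathcal A}_1$. By rearrangement they are also minimizers for the increasing function $f_0$. For $0<\lambda<\lambda_0$ the function $f_\lambda$ is a combination of these two with positive coefficients, so unit balls are its only minimizers. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(b).}
Now $\lambda=1$ and $R^2\le1-\delta$. We must find an admissible measure with less energy than $v$. Since $R^n=\alpha_2^{n/2}-\alpha_1^{n/2}\ge w\,\alpha_1^{n/2-1}$ and $\alpha_1\to1$, the width $w$ is exponentially small.

Let $\tilde v$ be the uniform probability measure on $\{\alpha_1\le\alpha\le\alpha_2+w\}$. If $R>0$, its density is at most $1/(2|B_R|)$. By \eqref{newton}, the interaction of two spheres with radii near $1$ is uniformly Lipschitz in the radii. Hence $E(\tilde v)\le E(v)+Cw$.

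With $Y=\omega_1\omega_2\omega_3$, the measure $(1+Y)\tilde v$ is admissible. Since $Y$ is odd, its energy is $E(\tilde v)+E(Y\tilde v)$. The Funk--Hecke and Rodrigues formulas give
$$\iint F(\omega\cdot\omega')Y(\omega)Y(\omega')\,d\sigma\,d\sigma=\frac1{n^2(n+2)^2(n+4)^2}\int_{-1}^1F'''\,d\pi_n,$$
where $\pi_n$ is the probability measure proportional to $(1-z^2)^{(n+3)/2}dz$. Take $F(z)=f\big(\frac{r^2+r'^2}2-rr'z\big)$ with $r,r'\to1$. By \eqref{der} and \eqref{three} the last integral tends to
$$-f'''(1)=\tfrac12(a-b)(3-a-b)<0.$$
Thus $E((1+Y)\tilde v)\le E(v)+Cw-cn^{-6}<E(v)$. \qed

\section{Proof of Theorem \ref{low}}

We return to the original variables. Write $k_p=-|x|^p/p$, so that $K=k_p-k_q$. For a compactly supported $h$ of mass zero in $\R^N$ and $-N<2\beta<2$, the Fourier transform of powers \cite{GS} gives
\begin{equation}\label{fourier}
\iint k_{2\beta}(x-y)\,dh\,dh=C_N\,c(\beta)\int\frac{|\hat h(\xi)|^2}{|\xi|^{N+2\beta}}\,d\xi,\qquad c(\beta)=4^\beta\,\frac{\Gamma(N/2+\beta)}{\Gamma(1-\beta)}.
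\end{equation}
Here $h$ is a bounded function, or a signed measure if $\beta>0$.

For $p\le\min(1,4-n)$ we project onto subspaces of lower dimension, where the repulsion obeys a maximum principle. Projections were used for anisotropic energies with quadratic attraction in \cite{CS2}.

In the next three lemmas $N\ge1$, $-N<p\le2-N$, $q<2$, and $\nu$ minimizes $E$ among probability measures on $\R^N$. Let $S$ be its support and $V=K*\nu-E(\nu)$. By \cite{BCLR}, $V\le0$ on $S$ and $V\ge0$ almost everywhere. In particular $S$ is compact. Put $s=(N+p)/2\in(0,1]$ and let $P_t$ be the kernel of $\exp(-t(-\Delta)^s)$. It is a mixture of Gaussians, and $P_t(x)\le Ct|x|^{-N-2s}$.

The first lemma is of the type proved in \cite{CDM}. We include a proof that covers all our exponents.

\begin{lemma}
The measure $\nu$ has a bounded density. Hence $V$ is continuous, $V\ge0$, and $V=0$ on $S$.
\end{lemma}

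\begin{proof}
Let $\ell_t=t^{-1}\int_0^tP_\tau\,d\tau$ for $0<t\le1$. Then $k_p-P_t*k_p=c_0t\ell_t$ with $c_0>0$. Take $\zeta\in C_c^\infty$ equal to $1$ for $|x|\le1+\operatorname{diam}S$. The function $I=(-\Delta)^s(\zeta k_q)$ is locally integrable, because $q>p$, and it is bounded away from the origin.

Put $\tilde V=(k_p-\zeta k_q)*\nu-E(\nu)$. It equals $V$ within distance $1$ of $S$. Since $p<2s$, the bound on $P_t$ gives $\tilde V-P_t*\tilde V\le Ct$ on $S$. With $X_t=\sup\ell_t*\nu$, we get for every $\eps>0$
$$c_0\sup_S\ell_t*\nu\le C+\|I*\ell_t*\nu\|_\infty\le C_\eps+\eps X_t.$$
The left side is finite, because $k_p*\nu$ is bounded on $S$.

Since $\ell_t$ is radially decreasing, Ugaheri's principle gives $X_t\le C\sup_S\ell_t*\nu$. Indeed, cover $\R^N$ by finitely many closed cones of opening $60^\circ$ with vertex $x$, and in each cone compare $x$ with the nearest point of $S$. Choosing $\eps$ small, we see that $X_t$ is bounded. Now let $t\to0$.
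\end{proof}

Moving planes were applied in \cite{FH} to Newtonian equilibria whose support is assumed to be a ball. A form of Kato's inequality lets us avoid any assumption on the support.

\begin{lemma}\label{planes}
If $\nu$ is centered, it is radial and nonincreasing.
\end{lemma}

\begin{proof}
For $z>0$ let $\Sigma=\{x_1<z\}$ and $d(x)=z-x_1$, and let $\bar x$ be the reflection of $x$ in $\partial\Sigma$. On $\Sigma$ define $g(x)=\nu(x)-\nu(\bar x)$ and $W(x)=V(x)-V(\bar x)$. Note that $\int_\Sigma g\,d(x)\,dx=z>0$. It suffices to prove that $g\ge0$ for all $z>0$, since the direction of the $x_1$ axis is arbitrary.

For $0<\tau<N/2+1$ the power $-\tau$ of the Dirichlet Laplacian on $\Sigma$ has the positive kernel
\begin{equation}\label{green}
G_\tau(x,y)=c_\tau\int_{|x-y|^2}^{|x-y|^2+4d(x)d(y)}r^{\tau-N/2-1}\,dr.
\end{equation}
With $\eps=(q-p)/2$ and suitable $C_1,C_2>0$, we have
$$W=C_1(G_sg-C_2G_{s+\eps}g)=C_1G_s(g-F),\qquad F=C_2G_\eps g.$$
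The function $F$ is continuous in $(x,z)$. By \eqref{green},
$$G_\tau g(x)=4c_\tau d(x)|x|^{2\tau-N-2}(z+o(1))\quad\text{as }|x|\to\infty.$$
So $F>0$ and $W<0$ outside a bounded set, locally uniformly in $z>0$.

We claim that
\begin{equation}\label{kato}
\int_\Sigma g_-\,d(x)\,dx\le\int_\Sigma F_-\,d(x)\,dx.
\end{equation}
Let $\chi$ be the indicator function of the bounded set $\{W>0\}\cup\{g<0\}$. If $W(x)>0$, then $x\notin S$ and $g(x)\le0$. If $g(x)<0$, then $\bar x\in S$ and $W(x)\ge0$. Hence $\chi W=W_+$ and $\chi g=-g_-$.

The semigroup $T_t$ on $\Sigma$ with kernel $P_t(x-y)-P_t(x-\bar y)$ is positive and symmetric. It fixes the function $d$, and $G_s=\int_0^\infty T_t\,dt$. Therefore
$$\int\chi\,(W-T_tW)\,d(x)\,dx\ge\int(W_+-T_tW_+)\,d(x)\,dx=0.$$
As $t\to0$, the function $(W-T_tW)/t=C_1t^{-1}\int_0^tT_\tau(g-F)\,d\tau$ tends to $C_1(g-F)$ in $L^1$ on bounded sets. So $\int\chi(g-F)\,d(x)\,dx\ge0$, which gives \eqref{kato}.

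For large $z$ we have $g\ge0$. Let $z_0$ be the infimum of those $z'>0$ such that $g\ge0$ for all $z\ge z'$, and suppose $z_0>0$. At $z_0$ we have $g\ge0$ and $g\not\equiv0$, so $F>0$ on $\Sigma$. As $z\to z_0$, the sets $\Omega=\{F<0\}$ therefore stay bounded and $|\Omega|\to0$.

By \eqref{green}, on bounded sets $d(x)G_\eps(x,y)\le Cd(y)|x-y|^{\kappa-N}$ with $\kappa=\min(2\eps,1/2)$. To see this, treat $d(x)\le2d(y)$ and $d(x)>2d(y)$ separately. Since $F_-\le C_21_\Omega G_\eps g_-$, we obtain
$$\int F_-\,d(x)\,dx\le C|\Omega|^{\kappa/N}\int g_-\,d(x)\,dx.$$
With \eqref{kato} this gives $g\ge0$ for $z$ near $z_0$, a contradiction.
\end{proof}

\begin{lemma}\label{uniq}
There is only one centered minimizer $\nu$.
\end{lemma}

\begin{proof}
Suppose $\nu_0\ne\nu_1$ are two. By Lemma \ref{planes} their supports are balls. Let $B$ be the larger one, say that of $\nu_1$. The density $\nu_1$ is bounded below on compact subsets of the interior of $B$. By the second variation and approximation, $E(\varphi)\ge0$ for every bounded $\varphi$ of mass zero supported in $B$.

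Let $h=\nu_0-\nu_1$ and $\varphi_i(x)=x_i|x|^{-N}\int_0^{|x|}h(r)r^{N-1}dr$. Each $\varphi_i$ is bounded, odd and supported in $B$. The field $(\varphi_i)$ is a gradient with divergence $h$, so $|\hat h|^2=|\xi|^2\sum|\hat\varphi_i|^2$. By \eqref{fourier}, the Fourier symbol $\hat K$ of $E$ has the sign of $|\xi|-\xi_0$ for some $\xi_0>0$. Hence
$$E(h)-\xi_0^2\sum_iE(\varphi_i)=\int\hat K(\xi)\,(|\xi|^2-\xi_0^2)\sum_i|\hat\varphi_i|^2\,d\xi>0.$$
So $E(h)>0$, and $(\nu_0+\nu_1)/2$ has energy $E(\nu_0)-E(h)/4$. This is impossible.
\end{proof}

For $p>1$ we use convexity on sets of bounded size, an idea of Shu \cite{Shu}. We need an explicit size.

\begin{lemma}\label{lic}
Let $n\le3$ and $1<p<q<2$. Let $h\ne0$ be a signed measure with vanishing mass and first moments, whose support has diameter at most $3$. Then $E(h)>0$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$. The function $F(z)=|\hat h(ze)|^2/z^4$ extends to an even entire function of exponential type at most $3$. For almost every $e$ it is not identically zero. Put $I(j)=\int_0^\infty F(z)z^j\,dz$ for $-1<j<3$. By \eqref{fourier} it is enough to show that $c(b)I(3-p)>c(a)I(3-q)$.

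We use the quadrature formula of \cite{GR}. If $\mu>-1$, and $G$ is even, entire of exponential type at most $3$ and integrable against $z^{2\mu+1}dz$ on $(0,\infty)$, then
$$\int_0^\infty G(z)z^{2\mu+1}dz=\sum_kw_k\,G(2j_k/3).$$
Here $j_k$ are the positive zeros of the Bessel function $J_\mu$, and the weights $w_k>0$ do not depend on $G$. Since $\sum j_k^{-2}=1/(4\mu+4)$, we have $j_k^2>4(\mu+1)$. Taking $\mu=-b$ and $G=F,\,z^2F$ gives $I(3-p)\ge\frac{16}9(1-b)I(1-p)$. As $\log I$ is convex and $1-p<3-q<3-p$,
\begin{equation}\label{bessel}
I(3-p)\ge\big(\tfrac{16}9(1-b)\big)^{a-b}I(3-q).
\end{equation}

Let $\psi=\Gamma'/\Gamma$. The function $\psi(5/2-x)+\psi(x)-\log x$ increases on $(0,1/2]$, since its derivative exceeds $1/(2x^2)-\psi'(2)>0$. Its value at $1/2$ is $1+2\psi(1)-\log2=-0.847\ldots$, which is less than $\log(4/9)=-0.810\ldots$. Taking $x=1-\beta$ with $b\le\beta\le a$, we get
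$$(\log c)'(\beta)\le\log4+\psi(3/2+\beta)+\psi(1-\beta)<\log\big(\tfrac{16}9(1-b)\big).$$
Integrate over $[b,a]$ and use \eqref{bessel}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{low}.}
Suppose first that $p\le\min(1,4-n)$. Then $N=\max(1,n-2)$ satisfies $-N<p\le2-N$. Let $\Pi:\R^n\to\R^N$ be a uniformly random rotation followed by the coordinate projection. For $j>-N$ the mean of $|\Pi x|^j$ is $\kappa_j|x|^j$ with $0<\kappa_j<\infty$. Let $E_N$ be the energy on $\R^N$ with kernel $k_p/\kappa_p-k_q/\kappa_q$. Up to an additive constant when $p=0$,
\begin{equation}\label{proj}
E(u)=\text{mean of }E_N(\Pi u)\ \ge\ \min E_N.
\end{equation}

After a dilation, Lemmas \ref{planes} and \ref{uniq} apply to $E_N$. Its unique centered minimizer $\nu$ is radially nonincreasing, so it is a mixture of uniform measures on balls. By Archimedes' theorem, each of these is the projection of the uniform measure on a sphere in $\R^{N+2}$. Since $N\le n\le N+2$, the measure $\nu$ is the projection of a radial probability measure on $\R^n$. So equality is attained in \eqref{proj}. Every centered minimizer $u$ then has $\Pi u=\nu$ for almost every $\Pi$, and this determines $\hat u$.

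The remaining case is $n\le3$ and $p>1$. Let $u$ be a centered minimizer, and let $x,y$ lie in its support. The second variation obtained by moving mass between small neighborhoods of $x$ and $y$ gives $K(x-y)\le K(0)=0$. So the support has diameter at most
$$(q/p)^{1/(q-p)}<\exp(1/p)<3.$$
For a rotation $O$ near the identity, Lemma \ref{lic} applies to $u-Ou$. If $Ou\neq u$, the average of $u$ and $Ou$ would have lower energy. Hence $Ou=u$, and since such rotations generate $SO(n)$, $u$ is radial. Any two centered minimizers therefore lie in $B_{3/2}$, and Lemma \ref{lic} shows that they coincide. \qed

\section{Examples}

We now construct the competitors that break symmetry in a fixed dimension. As in \cite{BCH}, for large $q$ the attraction acts as a bound on the diameter. Put $A(\mu)=\iint k_p(x-y)\,d\mu\,d\mu$.

\begin{lemma}\label{width}
Under the hypotheses of Theorem \ref{break} there is a probability measure $\mu$ whose support has diameter $2$ and such that $A(\mu)<A(\sigma)$.
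\end{lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of odd degree $k$ with $\int Y^2d\sigma=1$. For small $\eps$, $1+\eps Y$ is the support function of a convex body of constant width $2$, and hence of diameter $2$. Its radial function is $\exp\rho(\omega)$, where
$$\rho=\eps Y-\tfrac12\eps^2(Y^2+|\nabla Y|^2)+O(\eps^3)\quad\text{in }C^1.$$
Put $\Theta=(n-1+b)_k/(1-b)_{k-1}$. Let $\mu$ be the image of $(1+\eps(\Theta-b)Y)\sigma$ under $\omega\mapsto\exp(\rho)\,\omega$.

Write $\Delta=|\omega-\omega'|^2$ and $I=\iint\Delta^b\,d\sigma\,d\sigma$, and let a prime denote evaluation at $\omega'$. Then
$$|x-y|^2=\exp(\rho+\rho')\Big(\Delta+4\sinh^2\frac{\rho-\rho'}2\Big),$$
and $(\rho-\rho')^2/\Delta=O(\eps^2)$ uniformly. By the Funk--Hecke formula, the kernel $\Delta^b$ acts on $Y$ as multiplication by $I(-b)_k/(n-1+b)_k=-bI/\Theta$. Moreover, up to $O(\eps^3)$,
$$\exp(b\rho)\,(1+\eps(\Theta-b)Y)=1+\eps\Theta Y+\frac{b\eps^2}2\big((2\Theta-b-1)Y^2-|\nabla Y|^2\big).$$
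Using $\int|\nabla Y|^2d\sigma=k(k+n-2)$, we find
\begin{equation}\label{second}
A(\mu)-A(\sigma)=-\frac{I\eps^2}2\big(\Theta-k(k+n-2)-1-b+U\big)+O(\eps^3),
\end{equation}
where $U=I^{-1}\iint\Delta^{b-1}(Y-Y')^2\,d\sigma\,d\sigma\ge0$. The same computation with the logarithm gives \eqref{second} for $b=0$.

As $k\to\infty$, $\Theta$ grows like $k^{n-1+p}$. If $p>3-n$, the bracket in \eqref{second} is therefore positive for large odd $k$.

If $n=3$ and $p=0$, take $k=3$. Then $\Theta=12$ and
$$U=\frac12\int_{-1}^1\frac{1-(5z^3-3z)/2}{1-z}\,dz=\frac{11}6,$$
so the bracket equals $5/6$. By continuity it stays positive for $p$ near $0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{break}.}
Let $\sigma_{1/2}$ be the uniform measure on the sphere of diameter $1$. Since $p>2-n$, the kernel $k_p$ is superharmonic. This has two consequences. First, every radial probability measure $u$ whose support has diameter at most $1$ satisfies $A(u)\ge A(\sigma_{1/2})$. Second, radial mollification does not increase $A$. So by mollifying and rescaling the measure of Lemma \ref{width}, we get $R_0>0$ and $\mu\in{\mathcal A}_{R_0}$ with support of diameter at most $1$ and $A(\mu)<A(\sigma_{1/2})$.

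Suppose there are radial minimizers $u_q$ with $R\le R_0$ along a sequence $q\to\infty$. Then $E(u_q)\le A(\mu)+1/q$. We have $K\ge\max(k_p,k_p(1))$, and $K\to\infty$ uniformly on $|x|\ge1+\eps$ for each $\eps>0$. Hence a subsequence converges weakly to a radial probability measure $u$ whose support has diameter at most $1$. By lower semicontinuity $A(u)\le A(\mu)<A(\sigma_{1/2})$, a contradiction. \qed

\medskip
Lemma \ref{width} also shows that the ball does not maximize Riesz capacity of order $-p<n-3$ among sets of given diameter, nor logarithmic capacity in $\R^3$. The threshold in the isodiametric conjecture of Clark and Laugesen \cite[Conjecture 14]{CL} is therefore at least $n-3$.

\end{document}
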